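# Testing independent component models with arbitrary covariance and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Lopes gave a goodness-of-fit test for the model $X=\Sigma^{1/2}Z$ that is valid when $p\asymp n$ and $\Sigma-I$ has effective rank $o(\sqrt p)$. We give tests that are asymptotically valid for every covariance matrix and every dimension, with unknown mean and eight moments. The main idea is a polynomial identity between $\Sigma$ and the fourth cumulant tensor, which removes the need to estimate $\Sigma^{1/2}$. Under the assumptions of Liu, Wang and Lopes, our combined test has Pitman efficiency 2 relative to theirs. When $p\asymp n$, it attains the optimal detection rate against radial alternatives for every well-conditioned $\Sigma$. We also show that the size of their test can tend to one as soon as the effective rank exceeds order $\sqrt p$.

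## 1. Introduction

We observe $n$ independent copies $X_1,\dots,X_n$ of $X\in\mathbb R^p$. The null hypothesis is
$$H_0:\qquad X=\mu+SZ,\qquad S=\Sigma^{1/2}.$$
Here $\Sigma\neq0$ is positive semidefinite, and the coordinates of $Z$ are independent copies of a variable $\zeta$ with
$$\mathbb E\zeta=0,\qquad \mathbb E\zeta^2=1<\mathbb E\zeta^4,\qquad \mathbb E\zeta^8<\infty .$$
Put $\kappa=\mathbb E\zeta^4-3$. The law of $\zeta$ is unknown and does not depend on $n$, as in [LWL], where all entries come from one infinite array. The parameters $p,\mu,\Sigma$ may depend on $n$ arbitrarily. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms.

**Previous results.** The tests in [MT, HMN, SD] are justified for fixed $p$. To my knowledge, the only high-dimensional result is Theorem 1 of Liu, Wang and Lopes [LWL]. It shows that their statistic $\hat\Delta_n/\hat\sigma_n$ converges to $N(0,1)$ under $H_0$ if, in addition,
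$$\begin{gathered}\mu=0,\qquad \mathbb E|\zeta|^{8+\delta}<\infty\text{ for some }\delta>0,\qquad p/n\to\gamma\in(0,\infty),\\ \lambda_{\min}(\Sigma)\asymp\lambda_{\max}(\Sigma)\asymp1,\qquad \|\Sigma-I\|_*/\|\Sigma-I\|=o(\sqrt p).\end{gathered}\tag{L}$$
The last condition forces $\|\Sigma-I\|_*=o(\sqrt p)$. It excludes, for instance, $\Sigma_{ab}=0.3^{|a-b|}$. Their proof uses it to estimate $\theta=\sum_{a,b}S_{ab}^4$. They study power by simulation only.

**New results.**

- Theorem 1 gives a normal limit for a new statistic without any of the conditions in (L).
- Theorem 2 gives a combined test that is valid for all $p$ and $\Sigma$, and is locally more powerful than the test of [LWL] under (L).
- Theorem 3 gives power guarantees for general covariances, with a matching lower bound.
- Theorem 4 shows that the order $\sqrt p$ in (L) is sharp for the statistic of [LWL], so a new statistic is necessary.

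As in [LWL], the mixing matrix is the symmetric square root, and the tests detect violations of fourth-order structure only. All results are asymptotic, and the thresholds below are not tuned for finite samples.

**Borrowed ideas.** We use batchwise Student statistics [IM], unbiased estimation of polynomial constraints [LD, SDL], the intersection–union principle [Be], Good's formula for cumulants [Go], and hypercontractivity of multilinear forms [KS].

## 2. Tests and main results

### 2.1 Constraints without a square root

For any law with covariance $\Sigma$ and fourth cumulant tensor $K$, define
$$D=\sum_a\Sigma_{aa}^2,\qquad F=\operatorname{tr}\Sigma^2,\qquad W=\operatorname{tr}\Sigma^4,$$
$$A=\sum_{a,b}K_{aabb},\qquad M=\sum_aK_{aaaa},\qquad B=\sum_{a,b}\Sigma_{ab}^2K_{aabb},\qquad Q=\sum_{a,b,c}K_{aabc}^2 .$$
The contrast estimated in [LWL] is $\Delta=A/D-M/\theta$. We use instead the polynomials
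$$\Psi=DQ-AB,\qquad \Phi_0=A-M,\qquad \Phi_1=AD^2-MF^2 .$$

**Proposition 1.** For every $\Sigma$ we have $D^3/F^2\le\theta\le D$. Under $H_0$,
$$\Psi=0\qquad\text{and}\qquad \Phi_0\Phi_1\le0 .$$

*Proof.* The upper bound follows from $\sum_bS_{ab}^4\le(\sum_bS_{ab}^2)^2=\Sigma_{aa}^2$. Hölder's inequality for the spectral measure of $S$ at the $a$th basis vector gives $\Sigma_{aa}\le S_{aa}^{2/3}(\Sigma^2)_{aa}^{1/3}$. Squaring, summing and applying Hölder again gives $D\le\theta^{1/3}F^{2/3}$.

Let $P=S\circ S$ and $R=\Sigma\circ\Sigma$ be the entrywise squares, and let $\beta=\operatorname{tr}(P^2R)$. Under $H_0$ we have $K_{abcd}=\kappa\sum_jS_{aj}S_{bj}S_{cj}S_{dj}$. This gives the known identities $A=\kappa D$ and $M=\kappa\theta$ [LBA, LWL]. Hence $\Phi_0=\kappa(D-\theta)$ and $\Phi_1=\kappa(D^3-\theta F^2)$ have opposite signs. Finally, $K_{aabb}=\kappa(P^2)_{ab}$, so $B=\kappa\beta$. The symmetry of $S$ gives
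$$Q=\kappa^2\sum_{j,k}\Big(\sum_aS_{aj}^2S_{ak}^2\Big)\Big(\sum_bS_{bj}S_{bk}\Big)^2=\kappa^2\beta .$$
Thus $DQ=\kappa^2D\beta=AB$. ∎

### 2.2 The basic statistic

A *batch* consists of five disjoint *folds* of $m\ge4$ observations each. On each fold compute Fisher's unbiased estimators
$$\hat\Sigma_{ab}=\frac{m\,c_{ab}}{m-1},\qquad \hat K_{abcd}=\frac{m^2\{(m+1)c_{abcd}-(m-1)(c_{ab}c_{cd}+c_{ac}c_{bd}+c_{ad}c_{bc})\}}{(m-1)(m-2)(m-3)},$$
where the $c$'s are the central sample moments of the fold.

Let $\Phi$ be any of the polynomial functionals above. Each of its monomials has at most five factors, each an entry of $\Sigma$ or $K$. Estimate different factors on different folds, and average over all permutations of the folds. The resulting *batch estimate* $\hat\Phi$ is unbiased.

Split the sample into $q\ge2$ batches, with $m$ as large as possible. Let $\bar\Phi$ and $s^2$ be the sample mean and sample variance of the $q$ batch estimates, and set
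$$T_q(\Phi)=\sqrt q\,\bar\Phi/s\qquad(0/0=0).$$
We will sometimes use the condition
$$\sum_a\Sigma_{aa}^2\Big/\|\Sigma\|^2\to\infty. \tag{S}$$
For a correlation matrix it says $\lambda_{\max}=o(\sqrt p)$. It holds under (L), and for all three covariance designs simulated in [LWL].

**Theorem 1.** Assume $H_0$, with $p,\mu,\Sigma$ arbitrary. Let $n\to\infty$ and $q=o(n)$.

(a) If $q\to\infty$, then
$$T_q(\Psi)\Rightarrow N(0,1),$$
provided that $\hat\Psi$ is not almost surely zero. The proviso holds for large $n$ under (S). It also holds whenever $p\ge2$, $\Sigma$ is invertible and $\zeta$ has at least five support points.

(b) If $q\ge2$ is fixed and (S) holds, then $T_q(\Psi)\Rightarrow t_{q-1}$.

Let $z$ be the $1-\alpha/2$ quantile of $N(0,1)$. When the proviso fails, $T_q(\Psi)=0$. So for $q\to\infty$, the test $|T_q(\Psi)|>z$ has asymptotic level $\alpha$ uniformly over all $p,\mu,\Sigma$.

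### 2.3 The combined test

The functional $\Psi$ is quadratic in $K$, so it is insensitive near Gaussian laws. There we use the sign constraint. The *sign test* takes $q=\lfloor\sqrt n\rfloor$ and rejects if $|T^{\rm sgn}|>z$, where
$$T^{\rm sgn}=\operatorname{median}\{T_q(\Phi_0),\,T_q(\Phi_1),\,0\}.$$
The slack in the sign constraint is measured by
$$u=\sqrt n\,|M|\,(F-D)/(DF).$$

Fix $q_0\ge2$. Use $\lfloor n^{3/4}\rfloor$ observations as a single pilot batch. Let $\mathcal A$ be the event that its estimates satisfy
$$\sqrt n\,|\hat M(\hat F-\hat D)|>|\hat D\hat F|\qquad\text{and}\qquad|\hat W|+n^{-1/3}\hat F^2\le n^{-1/4}\hat D^2. \tag{1}$$
The *combined test* uses the remaining observations. On $\mathcal A$ it is the two-sided level-$\alpha$ Student test based on $T_{q_0}(\Psi)$. Off $\mathcal A$ it is the sign test.

**Theorem 2.**

(a) Under $H_0$, with $p,\mu,\Sigma$ arbitrary, the rejection probability of the combined test is at most $\alpha+o(1)$.

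(b) It tends to $\alpha$ if, in addition, $\operatorname{tr}\Sigma\gtrsim p\|\Sigma\|$, $p/\sqrt n\to\infty$, and either $u\to0$ or $\liminf u>1$.

(c) Assume $H_0$ and (L). Then $\mathbb P(\mathcal A)\to0$ and $T^{\rm sgn}\Rightarrow N(0,1)$. Let $\psi_n$ be $(|X|^2-\operatorname{tr}\Sigma)^2$, standardized to mean 0 and variance 1. Consider any alternatives whose log-likelihood ratio, under the null, equals
$$n^{-1/2}\sum_i\ell_n(X_i)-\tfrac12\mathbb E\ell_n^2+o_P(1),$$
where $\mathbb E\ell_n=0$, the $\ell_n^2$ are uniformly integrable, and $\mathbb E\ell_n\psi_n\to\lambda$. Under these alternatives, $\mathbb P(\mathcal A)\to0$ and
$$T^{\rm sgn}\Rightarrow N(\lambda,1),\qquad\text{whereas}\qquad \hat\Delta_n/\hat\sigma_n\Rightarrow N(\lambda/\sqrt2,1).$$

The gain in (c) arises because only half the sample enters the leading term of $\hat\Delta_n$.

### 2.4 Power

Let $\phi(t)=\mathbb Ee^{t\cdot X}$. Define the symmetric *Appell tensors* $H_0,\dots,H_4$ by
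$$e^{t\cdot x}/\phi(t)=\sum_r\langle H_r(x),t^{\otimes r}\rangle/r!, \tag{2}$$
read as an identity of formal series up to degree four. Then $H_0=1$ and $\mathbb EH_r(X)=0$ for $r\ge1$. For another random vector $Y$, the tensor $H_r(Y)$ is formed with the law of $Y$.

Call a sequence of laws *regular* if $p\to\infty$ and, after scaling so that $\|\Sigma\|=1$,
$$\operatorname{tr}\Sigma\gtrsim p,\qquad \|\operatorname{Cov}H_r(X)\|\lesssim1\quad(1\le r\le4).$$

A *radial alternative* is $X=\mu+\xi SY$, where $p\to\infty$, $\operatorname{tr}\Sigma\gtrsim p\|\Sigma\|$, and $\xi\ge0$ is independent of $Y$ with $\mathbb E\xi^2=1$ and $\mathbb E(\xi^2-1)^4\lesssim p^{-2}$. We allow two choices of $Y$, each with a signal strength $\tau=O(1)$.

- **Scale mixtures:** $Y=Z$ and $\tau=p\operatorname{var}\xi^2$.
- **Elliptical laws,** the type simulated in [LWL]: $Y$ is uniform on the sphere of radius $\sqrt p$, and $\tau=\frac p{p+2}(p\operatorname{var}\xi^2-2)$.

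**Theorem 3.**

(a) Consider a regular sequence, and let $2\le q=o(n)$. If $|\Psi|/p^2\gg n^{-1/2}+\sqrt{qp}/n$, then $|T_q(\Psi)|\to\infty$ in probability. If $u=O(1)$ and $|\Delta|\gg n^{-1/2}$, then $|T^{\rm sgn}|\to\infty$ in probability.

(b) Radial alternatives are regular. If $p/\sqrt n\to\infty$ and $|\tau|\gg n^{-1/2}+\sqrt p/n$, the power of the combined test against them tends to one.

(c) Let $\zeta$ be a Gaussian scale mixture, such as a Gaussian or Laplace variable. Let $Y=Z$, and let $\xi^2=1\pm\sqrt{\tau/p}$ with equal probabilities. If $\tau\ll n^{-1/2}$, then for any $\Sigma$, the power of every test exceeds its size by at most $o(1)$.

Thus the combined test attains the optimal rate $n^{-1/2}$ when $\sqrt n\ll p\lesssim n$.

**Theorem 4.** Assume $H_0$ with $\kappa\ne0$, and the conditions in the first line of (L). Let $\Sigma=I+3\Pi$, where $\Pi$ is an orthogonal projection of rank $k$ with $\max_a\Pi_{aa}\to0$. If $k/\sqrt p\to\infty$, the test of [LWL] rejects with probability tending to one.

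Here $\Sigma$ has eigenvalues 1 and 4, and $\|\Sigma-I\|_*/\|\Sigma-I\|=k$. Such a $\Pi$ exists for every $k=o(p)$: project onto the span of the indicators of $k$ disjoint blocks of size $\lfloor p/k\rfloor$.

## 3. Three lemmas

Our tests are invariant under translation and scaling. In Sections 3–5 we therefore take $\mu=0$ and $\|\Sigma\|=1$. Implied constants never depend on $n$, $p$ or $\Sigma$. For random variables, $\|\cdot\|_r$ is the $L^r$ norm.

Let $\mathcal P$ be the set of polynomials in finitely many independent copies $Z_j$ of $\zeta$, of total degree at most 12 and of degree at most 4 in each variable.

**Lemma 1.** The family $\{f^2:f\in\mathcal P,\ \|f\|_2\le1\}$ is uniformly integrable. Consequently there are numbers $\epsilon_N\to0$, depending only on the law of $\zeta$, with the following property. If $f_1,\dots,f_N$ are independent copies of a centered $f\in\mathcal P$ with $\|f\|_2=1$, then $N^{-1/2}\sum_if_i$ is within Kolmogorov distance $\epsilon_N$ of $N(0,1)$, and $\mathbb E|N^{-1}\sum_if_i^2-1|\le\epsilon_N$.

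*Proof.* Let $(e_v)$ be an orthonormal basis of the centered polynomials in $\zeta$ of degree at most 4. Every $f\in\mathcal P$ is almost surely a linear combination of the orthonormal products $\prod_{j\in J}e_{v_j}(Z_j)$ with $|J|\le12$.

Choose bounded centered functions $\tilde e_v$ with $\sum_v\|e_v-\tilde e_v\|_2^2\le\varepsilon^2$. Obtain $\tilde f$ by substituting $\tilde e_v$ for $e_v$. The map $e_v\mapsto\tilde e_v$ is within $\varepsilon$ of the inclusion in operator norm, so its $k$th tensor power is within $(1+\varepsilon)^k-1$ of the inclusion. Terms with different $J$ remain orthogonal. Therefore
$$\|f-\tilde f\|_2\le\big((1+\varepsilon)^{12}-1\big)\|f\|_2 .$$

Next, group terms by their largest index, so that $f=\mathbb Ef+\sum_{j,v}e_v(Z_j)f_{jv}$. Here $f_{jv}$ depends only on earlier variables, and $\sum\|f_{jv}\|_2^2\le\|f\|_2^2$. Burkholder's inequality gives $\|\tilde f-\mathbb Ef\|_4^2\le C_\varepsilon\sum\|\tilde f_{jv}\|_4^2$. Induction on $\max|J|$ yields $\|\tilde f\|_4\le C'_\varepsilon\|f\|_2$.

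The unit ball of $\mathcal P$ is thus arbitrarily close in $L^2$ to sets bounded in $L^4$, which proves uniform integrability. The other claims follow from Lindeberg's theorem and the $L^1$ law of large numbers for uniformly integrable arrays. ∎

Under $H_0$ every batch estimate belongs to $\mathcal P$, because different factors use different folds. Hence, if $q\to\infty$ and $v=\operatorname{var}\hat\Phi>0$,
$$\sqrt{q/v}\,(\bar\Phi-\Phi)\Rightarrow N(0,1),\qquad s^2/v\to1\ \text{ in probability}. \tag{3}$$

Call a random tensor $U$ of order $r$ *$c$-dominated* if
$$\mathbb E\langle U,\Theta\rangle^2\le c\,\langle\Theta,\Gamma^{\otimes r}\Theta\rangle\quad\text{for all tensors }\Theta .$$
We take $\Gamma=\Sigma$ under $H_0$, and $\Gamma=I$ for regular sequences. Symmetrization preserves domination. The tensor product of independent $c$- and $c'$-dominated tensors is $cc'$-dominated, since Kronecker products preserve the order of positive semidefinite matrices.

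**Lemma 2.** Under $H_0$, and for regular sequences, $H_r(X)$ is $O(1)$-dominated for $r\le4$. On each fold,
$$\hat\Sigma-\Sigma=\frac1m\sum_iH_2(X_i)+\rho_2,\qquad \hat K-K=\frac1m\sum_iH_4(X_i)+\rho_4 .$$
The averages are $O(m^{-1})$-dominated. The remainders $\rho_r$ are centered and $O(m^{-2})$-dominated.

*Proof.* For regular sequences the first claim is the definition. Under $H_0$ we have $H_r(X)=S^{\otimes r}H_r(Z)$. Each entry of $H_r(Z)$ is a product of centered univariate polynomials, one for each distinct index. Two entries are therefore uncorrelated unless their index sets coincide. Each row of $\operatorname{Cov}H_r(Z)$ thus has at most $4^4$ nonzero entries, all bounded, so its operator norm is bounded.

Let $r\in\{2,4\}$, let $K_r$ be the $r$th cumulant tensor, and put $\omega=e^{2\pi\mathrm i/r}$. Up to degree $r$,
$$\prod_{l=1}^r\phi(\omega^lt)=1+r\langle K_r,t^{\otimes r}\rangle/r! .$$
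Multiply the identities (2) at the points $(x_l,\omega^lt)$ and compare terms of degree $r$. This gives
$$\frac1r\Big(\sum_l\omega^lx_l\Big)^{\otimes r}=K_r+\frac1r\sum_lH_r(x_l)+\sum_kc_k\operatorname{Sym}\bigotimes_lH_{k_l}(x_l).$$
The $c_k$ are absolute constants. The last sum runs over $k_1+\dots+k_r=r$ with at least two $k_l$ nonzero.

Average the real part over ordered $r$-tuples of distinct observations. The result is a symmetric unbiased estimator of $K_r$, so it equals Fisher's estimator by uniqueness [Ha]. A term with $j\ge2$ nonzero $k_l$ becomes an average over $j$-tuples. Its summands are $O(1)$-dominated, and they are uncorrelated unless they use the same set of observations. The average is therefore $O(m^{-j})$-dominated. ∎

View each functional as a multilinear form in its factors. For example, $B(U,V,L)=\sum U_{ab}V_{ab}L_{aabb}$. A star denotes an argument filled by a 1-dominated random tensor, and different stars are independent. Put $d=(\Sigma_{aa})_a$ and $G=\operatorname{tr}R^2$.

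**Lemma 3.** Under $H_0$ we have $G\le D\le F$, $|A|+|M|\lesssim D$ and $Q+|B|\lesssim G$. The following bounds also hold.

| Form | Bound on the second moment |
|---|---|
| $D(\ast,\Sigma)$; $D(\ast,\ast)$ | $d^\top Rd\le D$; $G\le D$ |
| $F(\ast,\Sigma)$; $F(\ast,\ast)$ | $W\le F$; $F^2$ |
| $W$ with at least one star | $F^4$ |
| $A(\ast)$; $M(\ast)$ | $F^2$; $G$ |
| $Q(\ast,K)$; $Q(\ast,\ast)$ | $Q\lesssim G$; $GF^2$ |
| $B(\ast,\Sigma,K)$ and $B(\ast,\ast,K)$ | $\sum_{a,b}K_{aabb}^2\le Q\lesssim G$ |
| $B(\Sigma,\Sigma,\ast)$ | $\operatorname{tr}R^4\le G$ |
| $B(\ast,\Sigma,\ast)$ | $\operatorname{tr}\{(\Sigma(\Sigma\circ R))^2\}\le G$ |
| $B(\ast,\ast,\ast)$ | $G^2$ |

For regular sequences, $D\asymp F\asymp p$ and $A,M,B,Q=O(p)$. The last bound for each form then holds, up to a constant, with $D,F,G$ replaced by $p$.

*Proof.* Assume $H_0$. The Schur product theorem gives $0\preceq R\preceq I$, so $G\le\operatorname{tr}R=D$. For any vector $w$, the matrix $S\operatorname{diag}(w)S$ has diagonal $Pw$ and squared Frobenius norm $w^\top Rw$. Hence $P^2\preceq R$ and $\beta\le G$. The deterministic bounds now follow from the proof of Proposition 1.

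By domination, each second moment is at most its value when the starred tensors satisfy $\mathbb EU_{a_1\dots a_r}U_{b_1\dots b_r}=\prod_i\Sigma_{a_ib_i}$. Contracting indices and using $\Sigma,R\preceq I$ gives the table. For example, $Q(\ast,\ast)$ gives $\sum\Sigma_{aa'}^4\Sigma_{bb'}^2\Sigma_{cc'}^2=GF^2$. For $W$ one obtains $\prod_i\operatorname{tr}\Sigma^{2k_i}$ with $k_i\ge1$ and $\sum k_i=4$.

Now consider a regular sequence. Then $(\operatorname{tr}\Sigma)^2/p\le D\le F\le p$. For a symmetric matrix $\Lambda$, write $K[\Lambda]_{cd}=\sum_{a,b}K_{abcd}\Lambda_{ab}$. The covariance operator of $H_2(X)$ maps $\Lambda$ to $K[\Lambda]+2\Sigma\Lambda\Sigma$, so $\|K[\Lambda]\|_F\lesssim\|\Lambda\|_F$. Taking $\Lambda=I$ gives $A=O(p)$. Taking the $p$ diagonal matrix units gives $Q=O(p)$. Cauchy–Schwarz gives $|M|,|B|\le\sqrt{pQ}$. With $\Gamma=I$, each second moment is at most the sum of the squared coefficients of the form, which gives the stated bounds. ∎

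We apply these lemmas by writing each estimated factor as its true value plus an error, and expanding. A term containing $j$ errors has second moment at most $Cm^{-j}$ times the corresponding bound in the table. Replacing one error by its remainder $\rho_r$ gains a further factor $m^{-1}$.

We also use two standard facts [BS, (9.8.6) and Lemma B.26]. For symmetric $\Lambda$, the variable $y_\Lambda=Z^\top\Lambda Z-\operatorname{tr}\Lambda$ satisfies
$$\|y_\Lambda\|_2^2=2\|\Lambda\|_F^2+\kappa\sum_a\Lambda_{aa}^2\asymp\|\Lambda\|_F^2,\qquad \|y_\Lambda\|_4\lesssim\|\Lambda\|_F. \tag{4}$$
The lower bound uses $\kappa>-2$.

## 4. Proof of Theorem 1

The limit in (a) follows from (3) and $\Psi=0$.

Suppose that $p\ge2$, $\Sigma$ is invertible, and $\zeta$ has at least five support points. The polynomial $\hat\Psi$ has degree at most 4 in each latent variable. If it vanished almost surely, it would vanish identically, and then $\Psi$ would be zero for every law. But independent standardized coordinates with unequal excess kurtoses $\kappa_a$ give $\Psi=p\sum\kappa_a^2-(\sum\kappa_a)^2>0$. So the proviso holds in this case.

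It remains to prove that, under (S) and for $m\to\infty$,
$$\hat\Psi/\sigma\Rightarrow N(0,1)\quad\text{for some deterministic }\sigma=\sigma_n>0. \tag{5}$$
This gives the proviso under (S). It also gives (b), by continuous mapping. From now on $F\ge D\to\infty$.

**Step 1: expansion.** Consider the two products $DQ$ and $AB$, with any of their arguments starred. The factors of each product are independent, so their second moments multiply. By Lemma 3:

- The $A$ factor always has second moment $O(F^2)$, and the $B$ factor always has $O(GD)$.
- The $D$ factor has second moment $D^2$ if it has no star, and at most $D$ otherwise.
- The $Q$ factor has second moment at most $GF^2$ if it has two stars, and $O(GD)$ otherwise.

Thus $D\cdot Q(\ast,\ast)$ has second moment at most $V:=D^2GF^2$, and every other product has second moment $O(V/D)=o(V)$.

Define
$$\chi(x)=\big(H_4(x)_{aabc}\big)_{a,b,c}\in\mathbb R^{p^3},\qquad h(x,x')=D\langle\chi(x),\chi(x')\rangle .$$
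Let $I_1,\dots,I_5$ be the folds. Lemma 2 and averaging over permutations give
$$\hat\Psi=\frac1{5m}\sum_ig(X_i)+\frac1{10m^2}\sum_{l'<l}\sum_{i\in I_l,\,j\in I_{l'}}h(X_i,X_j)+o_{L^2}(\sqrt V/m). \tag{6}$$
Here $g$ is a centered polynomial of degree at most 4, which collects the linear parts of all terms with one error. Its form will not matter.

**Step 2: the size of $h$.** Let $\mathcal C=\operatorname{Cov}\chi(X)$ and $\mathcal C_0=R\otimes\Sigma\otimes\Sigma$. The integral operator with kernel $h$ has the same nonzero eigenvalues as $D\mathcal C$. Lemma 2 gives $\mathcal C\preceq C\,\mathcal C_0$, so $\|h\|_{\rm op}\lesssim D\|R\|\le\sqrt V/F$. We claim that
$$\|h\|_2^2\gtrsim V,\qquad\text{and hence}\qquad\|h\|_{\rm op}=o(\|h\|_2). \tag{7}$$

Let $\Lambda$ be symmetric with diagonal vector $\delta_\Lambda$, and put $\kappa_3=\mathbb E\zeta^3$. Expanding (2) gives
$$\begin{aligned}H_4(Z)[\Lambda]={}&y_\Lambda(ZZ^\top-I)-2\Lambda ZZ^\top-2ZZ^\top\Lambda+2\Lambda\\&-\kappa_3\{\delta_\Lambda Z^\top+Z\delta_\Lambda^\top+2\operatorname{diag}(\Lambda Z)\}-\kappa\operatorname{diag}(\delta_\Lambda).\end{aligned}\tag{8}$$
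Multiply by $\Sigma$ on both sides, and use the norm $(\mathbb E\|\cdot\|_F^2)^{1/2}$. By (4), $\mathbb E|\Lambda Z|^4\lesssim\|\Lambda\|_F^4$ and $\mathbb E|\Sigma Z|^4\lesssim F^2$. Also $\|\Sigma^2\|_F\le\sqrt F$. Hence every term other than $y_\Lambda\Sigma ZZ^\top\Sigma$ has norm $O(\sqrt F\|\Lambda\|_F)$. That term has norm
$$\|y_\Lambda(F+y_{\Sigma^2})\|_2\ge F\|y_\Lambda\|_2-\|y_\Lambda\|_4\|y_{\Sigma^2}\|_4\ge(cF-C\sqrt F)\|\Lambda\|_F .$$
For large $n$, uniformly in $\Lambda$, it follows that $\mathbb E\|\Sigma H_4(Z)[\Lambda]\Sigma\|_F^2\gtrsim F^2\|\Lambda\|_F^2$.

Let $w$ run over the columns of $R^{1/2}$, and put $\Lambda_w=S\operatorname{diag}(w)S$. Then
$$\operatorname{tr}(\mathcal C\mathcal C_0)=\sum_w\mathbb E\|\Sigma H_4(Z)[\Lambda_w]\Sigma\|_F^2\gtrsim F^2\sum_ww^\top Rw=GF^2 .$$
Since $\operatorname{tr}\mathcal C_0^2=GF^2$, Cauchy–Schwarz gives $\operatorname{tr}\mathcal C^2\gtrsim GF^2$. This proves (7).

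**Step 3: normality.** The two sums in (6) have total variance
$$\sigma^2=\frac{\|g\|_2^2}{5m}+\frac{\|h\|_2^2}{10m^2}.$$
By (7), the remainder in (6) is $o_P(\sigma)$. Write $h_j=h(\cdot,X_j)$. The two sums together equal $\sum_{l=1}^5m^{-1}\sum_{i\in I_l}f_l(X_i)$, where
$$f_l=\frac g5+\frac1{10m}\sum_{j\in I_1\cup\dots\cup I_{l-1}}h_j .$$
Given the earlier folds, $f_l$ is a centered polynomial of degree at most 4. In what follows, norms and inner products of $f_l$ and $h_j$ are taken in the free variable.

The random part of $\|f_l\|_2^2/m$ consists of constant multiples of three terms.

1. The term $m^{-2}\sum_j\langle g,h_j\rangle$ has $L^2$ norm $O(m^{-3/2}\|g\|_2\|h\|_{\rm op})=o(\sigma^2)$.
2. The term $m^{-3}\sum_{j\ne k}\langle h_j,h_k\rangle$ has $L^2$ norm $O(m^{-2}\|h\|_{\rm op}\|h\|_2)=o(\sigma^2)$.
3. The term $m^{-3}\sum_j\|h_j\|_2^2$ differs from its mean by $o(\sigma^2)$ in $L^1$. Indeed, $\|h_j\|_2^2=D^2|\mathcal C^{1/2}\chi(X_j)|^2$ is a sum of squares of centered members of $\mathcal P$, and Lemma 1 applies to each square.

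Therefore $\|f_l\|_2^2/(m\sigma^2)=c_l^2+o_P(1)$, with deterministic $c_l\ge0$ satisfying $\sum_lc_l^2=1$.

Put $\eta_l=m^{-1/2}\sum_{i\in I_l}f_l(X_i)/\|f_l\|_2$, using an independent standard normal variable if $f_l=0$. By Lemma 1, the law of $\eta_l$ given the past is within $\epsilon_m$ of $N(0,1)$. Hence $(\eta_1,\dots,\eta_5)\Rightarrow N(0,I_5)$. Since $\hat\Psi/\sigma=\sum_lc_l\eta_l+o_P(1)$, this proves (5). ∎

## 5. Proofs of Theorems 2 and 3

### 5.1 Estimates for regular sequences

Consider a regular sequence, and let $m\to\infty$. Lemmas 2 and 3, with the count in Step 1, give
$$\operatorname{var}\hat D,\ \operatorname{var}\hat F,\ \operatorname{var}\hat M\lesssim\frac pm+\frac{p^2}{m^2},\qquad\operatorname{var}\hat W\lesssim\frac{p^4}m,\qquad\operatorname{var}\hat\Psi\lesssim\frac{p^4}m+\frac{p^5}{m^2}. \tag{9}$$
These bounds hold for each assignment of folds, and so also for the average.

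Let $a(x)=A(H_4(x))$, so that $\|a\|_2\lesssim p$, and let $\bar a$ be its average over a batch. The errors in the factors $D,F,M$ are $o_{L^2}(p/\sqrt m)$, and $\|A(\rho_4)\|_2\lesssim p/m$. By independence of the factors,
$$\hat\Phi_0-\Phi_0=\bar a+o_{L^2}(p/\sqrt m),\qquad(\hat\Phi_1-\Phi_1)/D^2=\bar a+o_{L^2}(p/\sqrt m). \tag{10}$$
The remainders are centered and independent across batches. Proposition 1 also gives
$$\max\Big\{\Big|\frac{\Phi_0}D-\Delta\Big|,\ \Big|\frac{\Phi_1}{D^3}-\Delta\Big|\Big\}\le|M|\Big(\frac{F^2}{D^3}-\frac1D\Big)\lesssim\frac u{\sqrt n}. \tag{11}$$

Suppose also that $p/\sqrt n\to\infty$. The pilot has $m\asymp n^{3/4}$. By (9), it estimates $D/p$, $F/p$ and $M/p$ with error $o_P(n^{-1/2})$. Hence the plug-in estimate of $u$ equals $u+o_P(1)$. Moreover $\hat W=O_P(p+n^{-3/8}p^2)$, so the second inequality in (1) holds with probability tending to one. Therefore
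$$\mathbb P(\mathcal A)\to0\ \text{ if }\limsup u<1,\qquad\mathbb P(\mathcal A)\to1\ \text{ if }\liminf u>1. \tag{12}$$

### 5.2 Proof of Theorem 2

**(a)** By Proposition 1, some $\Phi_j$ is nonpositive. The event $T^{\rm sgn}>z$ implies $T_q(\Phi_j)>z$. By (3), this has probability at most $\alpha/2+o(1)$, and it has probability zero if $\operatorname{var}\hat\Phi_j=0$. The lower tail is handled in the same way. So the sign test always has asymptotic level $\alpha$.

Passing to a subsequence, assume that either $D\to\infty$ or $D$ is bounded. In the first case, the Student test is also valid by Theorem 1(b). Both tests are independent of $\mathcal A$, which proves the claim.

In the second case, Lemmas 2 and 3 show that the pilot estimates satisfy
$$\hat D=O_P(1),\qquad\hat F/F=1+o_P(1),\qquad\hat W-W=O_P(n^{-3/8}F^2).$$
With probability tending to one, we then have $|\hat W|+n^{-1/3}\hat F^2\ge W\ge1>n^{-1/4}\hat D^2$. Hence $\mathbb P(\mathcal A)\to0$, and the claim follows again.

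**(b)** The sequence is regular by Lemma 2, and (S) holds. If $\liminf u>1$, apply (12) and Theorem 1(b).

Suppose $u\to0$, and write $y=y_\Sigma=|X|^2-\operatorname{tr}\Sigma$. Take $\Lambda=\Sigma$ in (8) and pair the result with $\Sigma$. This gives
$$a(X)=y^2-\mathbb Ey^2-4y_{\Sigma^2}-4\kappa_3d^\top\Sigma Z=y^2-\mathbb Ey^2+O_{L^2}(\sqrt p).$$
Since $\|\Sigma\|_F/\|\Sigma\|\to\infty$, the central limit theorem for quadratic forms [BGK, Theorem 2.1] gives $y/\|y\|_2\Rightarrow N(0,1)$. Fatou's lemma and (4) then yield $\operatorname{var}(y^2)\asymp p^2$.

Because $\Delta=0$, (11) shows that $\Phi_0$ and $\Phi_1/D^2$ are $o(p/\sqrt n)$. Combining this with (3) and (10), both Student statistics have the same expansion, and so
$$T^{\rm sgn}=N^{-1/2}\sum_i\psi_n(X_i)+o_P(1). \tag{13}$$
The sum runs over the $N=n-o(n)$ observations used. Lemma 1 gives $T^{\rm sgn}\Rightarrow N(0,1)$, and (12) gives $\mathbb P(\mathcal A)\to0$.

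**(c)** Under (L), before rescaling, $F-D\le\|\Sigma-I\|_F^2=o(\sqrt p)$. Hence $u\to0$, and the proof of (b) applies.

Appendix A of [LWL] shows that $\hat\Delta_n/\hat\sigma_n$ equals, up to $o_P(1)$, the standardized sum over $i\le n/2$ of the Hájek projection
$$\big(\tfrac12+O(n^{-1})\big)(y^2-\mathbb Ey^2)-\big(2+O(n^{-1})\big)y_{\Sigma^2}.$$
The second term is negligible, so
$$\hat\Delta_n/\hat\sigma_n=(n/2)^{-1/2}\sum_{i\le n/2}\psi_n(X_i)+o_P(1). \tag{14}$$
Along any subsequence on which $\mathbb E\ell_n^2$ converges, the sums in (13) and (14) are jointly asymptotically normal with the log-likelihood ratio, by Lindeberg's theorem. Their limiting covariances with it are $\lambda$ and $\lambda/\sqrt2$. Contiguity and Le Cam's third lemma finish the proof. ∎

### 5.3 Proof of Theorem 3

**(a)** We have $\mathbb Es^2=\operatorname{var}\hat\Phi$. By Markov's inequality, $T_q(\Phi)$ therefore diverges with the sign of $\Phi$ whenever $q\Phi^2\gg\operatorname{var}\hat\Phi$. Since $qm\asymp n$, the first claim follows from (9). The second follows from (10) and (11), which also show that $\Phi_0$ and $\Phi_1$ eventually have the sign of $\Delta$.

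**(b)** We first prove regularity, using domination with $\Gamma=I$.

If $Y=Z$, then $H_r(Y)$ is $O(1)$-dominated by Lemma 2. On the sphere, use the Poincaré inequality $\operatorname{var}f(Y)\le2\,\mathbb E|\nabla f(Y)|^2$. For symmetric $\Theta$, (2) gives $\partial_a\langle H_r,\Theta\rangle=r\langle H_{r-1},\Theta_{a\cdot}\rangle$. Induction on $r$ then gives the same conclusion.

Write $J(\Sigma)_{abcd}=\Sigma_{ab}\Sigma_{cd}+\Sigma_{ac}\Sigma_{bd}+\Sigma_{ad}\Sigma_{bc}$. On the sphere, $K_3(Y)=0$ and $K_4(Y)=-2J(I)/(p+2)$. So for both choices of $Y$, $\|K_3(Y)\|_F^2+\|K_4(Y)\|_F^2\lesssim p$. Now
$$\frac{e^{t\cdot\xi Y}}{\phi_{\xi Y}(t)}=\frac{e^{\xi t\cdot Y}}{\phi_Y(\xi t)}\exp\Big(\sum_{j=2}^4\frac{\langle C_j,t^{\otimes j}\rangle}{j!}\Big),$$
where
$$C_2=(\xi^2-1)I,\quad C_3=(\xi^3-\mathbb E\xi^3)K_3(Y),\quad C_4=(\xi^4-\mathbb E\xi^4)K_4(Y)-\operatorname{var}(\xi^2)J(I).$$
Thus $H_r(\xi Y)$ is a fixed linear combination of symmetrizations of $\xi^rH_r(Y)$, of $\xi^kH_k(Y)\otimes C_j$ with $k+j=r$, and, for $r=4$, of $C_2\otimes C_2$.

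For $k+j\le4$ we have $\xi^k|\xi^j-1|\lesssim|\xi^2-1|+|\xi^2-1|^2$. The moment condition therefore gives $\mathbb E\xi^{2k}(\xi^j-\mathbb E\xi^j)^2\lesssim1/p$. Hence $\mathbb E\xi^8$, $\mathbb E\xi^{2k}\|C_j\|_F^2$ and $\mathbb E\|C_2\|_F^4$ are bounded. Conditioning on $\xi$ shows that $H_r(\xi Y)$ is $O(1)$-dominated. So is $H_r(X)=S^{\otimes r}H_r(\xi Y)$, which proves regularity.

We next compute the signal. Put $J=J(\Sigma)$ and $\Omega_{abcd}=\sum_jS_{aj}S_{bj}S_{cj}S_{dj}$. Then
$$K=\kappa'\Omega+(\tau/p)J,$$
with $\kappa'=(1+\tau/p)\kappa$ for scale mixtures and $\kappa'=0$ for elliptical laws. Direct contraction gives
$$A(J)=(\operatorname{tr}\Sigma)^2+2F,\qquad M(J)=3D,\qquad B(\Sigma,\Sigma,J)=d^\top Rd+2G=O(p),$$
$$Q(J,J)=O(p^2),\qquad Q(\Omega,J)=\sum_{a,j}S_{aj}^2\{d_a(\Sigma^2)_{jj}+2(S^3)_{aj}^2\}=O(p).$$
Since $\theta\ge D^3/F^2\gtrsim p$, it follows that
$$\Delta=\tau\frac{(\operatorname{tr}\Sigma)^2}{pD}+O(|\tau|/p),\qquad\Psi=-\kappa'\tau\beta\frac{(\operatorname{tr}\Sigma)^2}p+O(p|\tau|).$$
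Because $S\succeq\Sigma$, we have $\beta\ge\sum_aS_{aa}^4d_a^2\ge\sum_ad_a^6\gtrsim p$. Hence $|\Delta|\asymp|\tau|$ always, and $|\Psi|\asymp p^2|\tau|$ when $\kappa'\ne0$. When $\kappa'=0$, we have $u\lesssim\sqrt n/p\to0$.

Pass to a subsequence with $u\to u_\infty\in[0,\infty]$. By (a), the sign test is consistent if $u_\infty<\infty$, and the Student test is consistent if $u_\infty>0$. By (12), a consistent test is selected with probability tending to one.

**(c)** First let $Z$ be Gaussian and $\Sigma=I$. If $\varphi_v$ is the density of $N(0,vI_p)$, then
$$\int\varphi_v\varphi_{v'}/\varphi_1=\{1-(v-1)(v'-1)\}^{-p/2}.$$
For one observation this gives
$$1+\chi^2=\tfrac12\big\{(1-\tau/p)^{-p/2}+(1+\tau/p)^{-p/2}\big\}=1+O(\tau^2).$$
The divergence for $n$ observations therefore tends to zero if $n\tau^2\to0$, and so does the total variation distance. The general case is obtained by multiplying the coordinates by independent scales and then applying $S$. This operation is the same under both hypotheses, so it cannot increase total variation. ∎

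## 6. Proof of Theorem 4

We recall the statistic of [LWL]. In this section $\|\cdot\|_4$ is the entrywise norm. Let $\tilde\Sigma=\frac2n\sum_{i>n/2}X_iX_i^\top$. Obtain $\tilde{\mathfrak S}$ by multiplying its off-diagonal entries by $\tilde s\in[0,1]$, where
$$\tilde s^2\sum_{a\ne b}\tilde\Sigma_{ab}^2=\Big(\sum_{a\ne b}\tilde\Sigma_{ab}^2-\tfrac2n(\operatorname{tr}\tilde\Sigma)^2\Big)_+ . \tag{15}$$
With $\check\kappa$ denoting their estimate of $A/D$ from the first half of the sample,
$$\hat\Delta_n=\check\kappa-\frac{\frac2n\sum_{i>n/2}\|X_i\|_4^4-3\sum_a\tilde\Sigma_{aa}^2}{\|\tilde{\mathfrak S}^{1/2}\|_4^4},\qquad n\hat\sigma_n^2=\frac{4\,\widehat{\operatorname{var}}(|X|^2)^2}{(\sum_a\hat\Sigma_{aa}^2)^2}+\frac{2\,\widehat{\operatorname{var}}(\|X\|_4^4)}{\|\hat{\mathfrak S}^{1/2}\|_4^8}.$$
Hats on the right denote full-sample versions.

We use Proposition 1 and Lemmas 1, 7 and 15–17 of [LWL], whose proofs do not use the effective-rank condition. They give
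$$\check\kappa=\kappa+O_P(n^{-1/2}),\qquad\sum_a\tilde\Sigma_{aa}^2=D+O_P(1),\qquad\|\tilde\Sigma\|_F^2-\tfrac2n(\operatorname{tr}\tilde\Sigma)^2=F+O_P(1),$$
$$\|\tilde\Sigma\|=O_P(1),\qquad\max_a|\tilde\Sigma_{aa}-\Sigma_{aa}|=o_P(1),$$
and the analogous facts for $\hat\Sigma$. By second moments, $\operatorname{tr}(\tilde\Sigma-\Sigma)$ and $\sum_a(\tilde\Sigma_{aa}-\Sigma_{aa})^2$ are also $O_P(1)$.

The centered version of $\|X\|_4^4$ is
$$\sum_a\big\{H_4(X)_{aaaa}+6\Sigma_{aa}H_2(X)_{aa}+4(K_3)_{aaa}H_1(X)_a\big\}.$$
By Lemma 2 its variance is $O(p)$. So the numerator of the fraction in $\hat\Delta_n$ is $\kappa\theta+O_P(1)$. Both sample variances in $\hat\sigma_n^2$ are $O_P(p)$. Since $\hat{\mathfrak S}^{1/2}\succeq\hat{\mathfrak S}/\|\hat\Sigma\|^{1/2}$, we also have $\|\hat{\mathfrak S}^{1/2}\|_4^4\ge\sum_a\hat\Sigma_{aa}^4/\|\hat\Sigma\|^2$. Therefore $\hat\sigma_n=O_P(n^{-1/2})$.

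For our covariance, $S=I+\Pi$, $\max_{a,b}|\Pi_{ab}|\to0$, and $\|\Pi\|_F^2=k=o(p)$. Thus
$$\theta=p+4k+o(k),\qquad F-D=9k+o(k).$$
The quantity in (15) is therefore $9k+o_P(k)$. Since $(\operatorname{tr}\tilde\Sigma)^2/n$ is of order $p$, this forces $\tilde s^2=O_P(k/p)$. Hence $E=\tilde{\mathfrak S}-I$ satisfies
$$\|E\|=o_P(1),\quad\operatorname{tr}E=3k+o_P(k),\quad\|E\|_F^2=9k+o_P(k),\quad\sum_aE_{aa}^2=o_P(k).$$

Write $\tilde{\mathfrak S}^{1/2}=I+U$, so that $2U+U^2=E$. Then $\|U\|=o_P(1)$ and $\|U\|_F^2=9k/4+o_P(k)$. Taking traces gives $\operatorname{tr}U=3k/8+o_P(k)$. Furthermore,
$$\sum_aU_{aa}^2\le\tfrac12\sum_aE_{aa}^2+\tfrac12\|U^2\|_F^2=o_P(k),\qquad\sum_{a,b}U_{ab}^4\le\|U\|^2\|U\|_F^2=o_P(k).$$
It follows that $\|\tilde{\mathfrak S}^{1/2}\|_4^4=p+4\operatorname{tr}U+o_P(k)=p+3k/2+o_P(k)$. Since $n^{-1/2}=o(k/p)$, we conclude that
$$\hat\Delta_n=-\frac{5\kappa k}{2p}\,(1+o_P(1)).$$
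Hence $|\hat\Delta_n|/\hat\sigma_n\to\infty$ in probability. ∎
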